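\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1}: \textit{#2}\par\smallskip}

\begin{document}

\title[Minimal spheres by first and second eigenfunctions]{Classification of minimal spheres into ellipsoids by first and second eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the branched minimal immersions of the $2$-sphere into ellipsoids whose coordinates are first and second eigenfunctions of the associated critical metric. No symmetry and no maximizing property is assumed. Up to similarity there is exactly one for each value of $\lambda_2/\lambda_1$, and it is an embedded sphere of revolution. It is non-planar if and only if $\lambda_2/\lambda_1$ exceeds a constant in $(3,4)$ defined by an explicit Sturm--Liouville problem. This gives the optimal form of an existence theorem of Petrides and answers his question on embeddedness. We also classify all the embedded minimal spheres of revolution in the ellipsoids of semi-axes $(a,1,1,1)$, $a>1$, and compute the index, the nullity and the bottom of the spectrum of the non-planar ones.
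\end{abstract}

\maketitle

Minimal $2$-spheres in the round $3$-sphere are equators \cite{almgren}. Yau \cite[Section 4]{yau} asked whether minimal $2$-spheres in an ellipsoid of $\R^4$ must likewise be \textit{planar}, that is, contained in a hyperplane. The answer is negative when one axis is long enough. Haslhofer and Ketover \cite{hk} found a non-planar embedded example by min-max theory, and Talipov \cite{talipov} recently obtained three. In ellipsoids of revolution, Bettiol and Piccione \cite{bp} found arbitrarily many by global bifurcation. These are existence theorems, and they do not say how many examples a given ellipsoid contains.

Petrides \cite{pet1,pet2} related the question to spectral geometry. Let $\Lambda=\mathrm{diag}(p_i)$ be a positive diagonal matrix, let $\E=\{x\in\R^n;\langle\Lambda x,x\rangle=1\}$, and let $\Phi:\Sp\to\E$ be a conformal minimal immersion, possibly branched. With $g_0$ the round metric, set
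\begin{equation}\label{defg}
g_\Phi=\frac{\langle\Lambda\nabla\Phi,\nabla\Phi\rangle_{g_0}}{|\Lambda\Phi|^2}\,g_0,\qquad\text{so that}\qquad \Delta_{g_\Phi}\Phi=\Lambda\Phi .
\end{equation}
Here $\Delta=-\dv\nabla$. Its eigenvalues are $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$, and $\bar\lambda_k$ is the product of $\lambda_k$ with the area. We call $g_\Phi$ the \textit{critical metric} of $\Phi$. We say that $\Phi$ is an immersion \textit{by first and second eigenfunctions} if every $p_i$ equals $\lambda_1(g_\Phi)$ or $\lambda_2(g_\Phi)$.

The main theorem of \cite{pet2} provides a number $t_\star\in(0,1)$ and, for each $t>t_\star$, an embedded non-planar minimal sphere by first and second eigenfunctions in some ellipsoid $\{p_tx_0^2+q_t(x_1^2+x_2^2+x_3^2)=1\}$, where $p_t\to0$ and $q_t\to16\pi$ as $t\to+\infty$. It is obtained by maximizing $\bar\lambda_1+t\bar\lambda_2$ among symmetric metrics. The method does not tell which ellipsoids occur, whether the sphere is unique, or whether it varies continuously. Embeddedness is proved there under a rotation and a reflection symmetry, and the general case is left open (see the comments after \cite[Theorem 0.2]{pet2}).

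We settle all these points. For $a\geq1$, let
$$\E_a=\{x\in\R^4;\ a^{-2}x_0^2+x_1^2+x_2^2+x_3^2=1\},\qquad P(a)=\E_a\cap\{x_3=0\}.$$
A surface of $\E_a$ is \textit{of revolution} if, up to an isometry of $\E_a$, it is invariant under the rotations of the $(x_1,x_2)$-plane. In Section \ref{secpres}, an explicit Sturm--Liouville problem defines numbers $a_2<a_3<\cdots$, which satisfy
$$\sqrt3<a_2<2\qquad\text{and}\qquad |a_m-m|<\tfrac12 .$$

\begin{theo}\label{theomain}
There is a real analytic family of embedded non-planar minimal spheres of revolution $S_2(a)\subset\E_a$, $a>a_2$, with the following properties. Set $\Sigma(a)=P(a)$ for $1\leq a\leq a_2$ and $\Sigma(a)=S_2(a)$ for $a>a_2$, and let $g_a$ be the critical metric of $\Sigma(a)$.
\begin{enumerate}
\item For every $a\geq1$, we have $\lambda_1(g_a)=a^{-2}$ and $\lambda_2(g_a)=1$.
\item Let $\Phi$ be a possibly branched minimal immersion of $\Sp$ into an ellipsoid of any dimension, by first and second eigenfunctions. Then $\Phi$ is an embedding. Up to a similarity its image is $\Sigma(a)$, where $a^2=\lambda_2(g_\Phi)/\lambda_1(g_\Phi)$.
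\item The maps $a\mapsto\bar\lambda_1(g_a)$ and $a\mapsto\bar\lambda_2(g_a)$ are $\mathcal C^1$ diffeomorphisms from $[1,+\infty)$ onto $(0,8\pi]$ and $[8\pi,16\pi)$ respectively.
\end{enumerate}
In particular, $\{px_0^2+q(x_1^2+x_2^2+x_3^2)=1\}$ contains a non-planar minimal sphere by first and second eigenfunctions if and only if $q>a_2^2\,p$. This sphere is then embedded, and unique up to rotation.
\end{theo}

For immersions into round spheres by first eigenfunctions, uniqueness goes back to Montiel and Ros \cite{mr}. Wang and Zeng \cite{wz} recently gave inner and outer bounds for the range of $(\bar\lambda_1,\bar\lambda_2)$ on $\Sp$. Theorem \ref{theomain} is a statement about all the critical metrics of functions of this pair, whether they are maximizers or not.

The spheres $S_2(a)$ form the first of a sequence of families, which we determine too.

\begin{theo}\label{theorev}
Let $a>1$. Up to isometry, the embedded minimal spheres of revolution in $\E_a$ are $\E_a\cap\{x_0=0\}$, $P(a)$, and exactly one non-planar sphere $S_m(a)$ for each integer $m\geq2$ such that $a_m<a$. Moreover:
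\begin{enumerate}
\item $S_m(a)$ meets $\{x_3=0\}$ along $m$ circles and is invariant under the map $(x_0,x_3)\mapsto(-x_0,(-1)^mx_3)$.
\item Its Morse index is $m$ and its nullity is $2$.
\item Its critical metric satisfies $\lambda_1=a^{-2}$ and $\lambda_{m-1}<\lambda_m=\lambda_{m+1}=\lambda_{m+2}=1<\lambda_{m+3}$.
\item It depends analytically on $a\in(a_m,+\infty)$ and converges smoothly to $P(a_m)$ as $a\to a_m$. Its area is increasing in $a$. As $a\to+\infty$, it converges to $\{0\}\times\Sp$ with multiplicity $m$ and its area tends to $4\pi m$.
\end{enumerate}
\end{theo}

The existence of such a sphere for $a>a_m$ and its limit as $a\to+\infty$ are due to Bettiol and Piccione \cite{bp}, and we quote that limit from them. What is new is uniqueness, non-existence for $a\leq a_m$, and nondegeneracy with the exact index. Thus each of their branches in $\E_a$ is a graph over $(a_m,+\infty)$, there is no other branch, and the spheres of \cite{pet2} lie on the first one. Numerical experiments led to the conjecture $a_m=m$ in \cite{bp}; the inequality $a_2<2$ shows that it does not hold exactly.

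\medskip

Both theorems rest on a dimension count. The second variation of the energy of $\Phi$ extends to all $\R^4$-valued maps, and the index of this extension can be read on the spectrum of $g_\Phi$. For a non-planar immersion by first and second eigenfunctions, it equals $7$. On the other hand, two area-decreasing variations and the six conformal vector fields of $\Sp$ span a space of dimension $8$ on which the form is nonpositive. This forces one conformal field to be a Killing field of $g_\Phi$. Among variations of revolution, the same count leaves no room for a Jacobi field, whatever $m$ is, and uniqueness follows from the Jordan curve theorem.

The idea of getting a symmetry from such a count is due to Fraser and Schoen \cite[Section 6]{fs}, for free boundary annuli by first Steklov eigenfunctions. Karpukhin \cite[Section 3]{kar} compared in this way the energy index and nullity of harmonic maps into round spheres with their spectral index. We also use the comparison of area and energy by Ejiri and Micallef \cite{em}, nodal arguments from \cite{cheng,hhn,pet2}, and a version of the two-piece property of Ros \cite{ros}.

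We do not prove that every embedded minimal sphere in $\E_a$, $a>1$, is of revolution. If this holds, then Theorem \ref{theorev} lists all of them.

\medskip

Section \ref{secpres} defines the numbers $a_m$ and draws the consequences for eigenvalue functionals. Section \ref{secprelim} contains the second variation formulas and the study of $P(a)$. In Section \ref{secsym} we prove rotational symmetry and deduce Theorem \ref{theomain} from Theorem \ref{theorev}. The latter is proved in Section \ref{secrev}.

\section{Presentation of the thresholds and of the critical metrics}\label{secpres}

\subsection{The thresholds}
For $a\geq1$ and $c\in[-1,1]$, set $w=\sqrt{a^2(1-c^2)+c^2}$. Let $0=\sigma_0(a)<\sigma_1(a)<\cdots$ be the eigenvalues of
\begin{equation}\label{eqSL}
-\frac{d}{dc}\left(\frac{1-c^2}{w}\,\frac{dY}{dc}\right)=\sigma\,\frac{a^2(1+w^2)}{w^3}\,Y,\qquad Y\text{ bounded on }(-1,1).
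\end{equation}
As we shall see, this is the rotation invariant spectrum of the critical metric of $P(a)$.

\begin{prop}\label{propam}
For every $m\geq2$ there is a number $a_m>1$ such that $\sigma_m(a)-1$ has the sign of $a_m-a$ for all $a\geq1$. Moreover $|a_m-m|<\frac12$ and $\sqrt3<a_2<2$.
\end{prop}

The proof is given in Section \ref{secplanar}. For instance, if $k\geq1$ is an integer, $\E_{k+1/2}$ contains exactly $k-1$ non-planar embedded minimal spheres of revolution, up to isometry.

\subsection{Functions of the first two eigenvalues}
We quote two results of Petrides. They are used in this subsection only.
\begin{itemize}
\item[(A)] Let $F$ be a $\mathcal C^1$ function with negative partial derivatives. A critical metric of $F(\bar\lambda_1,\bar\lambda_2)$ on $\Sp$, and in particular a minimizer, is a constant multiple of $g_\Phi$ for some possibly branched minimal immersion $\Phi$ by first and second eigenfunctions (\cite{pet1}, \cite[Theorem 1.1]{pet2}; see also \cite{pt}).
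\item[(B)] For every $t>0$, the supremum of $\bar\lambda_1+t\bar\lambda_2$ over all metrics on $\Sp$ is attained and is larger than $16\pi t$ (\cite[Theorems 0.4 and 1.2]{pet2}).
\end{itemize}
From (A) and Theorem \ref{theomain} we get at once:

\begin{theo}\label{theocrit}
Every critical metric of a functional as in {\rm(A)} is homothetic to exactly one of the metrics $g_a$, $a\geq1$. Two such metrics with the same ratio $\lambda_2/\lambda_1$ are homothetic, even if they come from different functionals.
\end{theo}

We can now locate the family of \cite{pet2} on this curve. Set $W(a)=\bar\lambda_2(g_a)$, so that $\bar\lambda_1(g_a)=a^{-2}W(a)$. We show in Section \ref{secsym} that
\begin{equation}\label{eqW}
W(a)=2\,\mathrm{Area}(\Sigma(a)),\qquad aW'(a)=2\int_{\Sigma(a)}|\nabla x_0|^2 .
\end{equation}

\begin{theo}\label{theolin}
Let
$$t_\star=\inf_{a>1}\frac{8\pi-a^{-2}W(a)}{W(a)-8\pi}.$$
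Then $0<t_\star<1$, and there is $a_\star>a_2$ such that the maximizers of $\bar\lambda_1+t\bar\lambda_2$ among all metrics on $\Sp$ are as follows, up to homothety. If $0<t<t_\star$, they are round. If $t>t_\star$, they are metrics $g_a$ with $a\geq a_\star$. If $t=t_\star$, both kinds occur and no other. The maximizer is unique for all $t$ outside an at most countable set.
\end{theo}

So the symmetry constraint in \cite{pet2} can be dropped, and linear combinations miss the non-planar spheres $S_2(a)$ with $a_2<a<a_\star$.

\begin{proof}
By (B) and Theorem \ref{theocrit}, we have to maximize $G_t(a)=(a^{-2}+t)W(a)$ on $[1,+\infty)$. Let $\kappa(a)>0$ be the quotient which defines $t_\star$. Then $G_t(a)-G_t(1)$ has the sign of $t-\kappa(a)$. We have $\kappa\to1$ as $a\to+\infty$. Since $W'(1)=16\pi/3$ by \eqref{eqW}, we have $\kappa\to2$ as $a\to1$. By (B) with $t=1$, $\kappa$ takes a value less than $1$. So its infimum is attained and lies in $(0,1)$.

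Next we show that no $a\in(1,a_2]$ maximizes any $G_t$. In the variable $p=a^{-2}\in[a_2^{-2},1]$, we have $W=8\pi\int_0^1w\,dc$, so that by the Cauchy--Schwarz inequality
$$\frac{8\pi}{W}=\min\left\{\int_0^1\sqrt{\frac{p}{1-c^2+c^2p}}\ \chi(c)^2\,dc\ ;\ \int_0^1\chi\,dc=1\right\}.$$
This is an attained minimum of strictly concave functions of $p$, hence it is strictly concave. Suppose that $G_t$ attains its maximum $M$ at $p_0\in[a_2^{-2},1)$. Then $1/W\geq(p+t)/M$ on $(0,1]$, with equality at $p_0$. As $W$ is $\mathcal C^1$, the graph of $1/W$ lies above its tangent line at $p_0$. This contradicts strict concavity on $[p_0,1]$.

At a maximizer $a>1$, we have $t=-(a^{-2}W)'/W'$, a positive continuous function of $a$. So if maximizers accumulated at $a_2$, then $a_2$ would be a maximizer as well. This gives $a_\star$. Finally, $t\mapsto\max G_t$ is convex. Where it is differentiable, its derivative equals $W(a)$ for each maximizer $a$, and $W$ is injective.
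\end{proof}

We do not know whether $t_\star$ is the only exceptional value of $t$.

\section{Second variations and spheres of revolution in ellipsoids}\label{secprelim}

\subsection{The energy}
Let $\Phi:\Sp\to\E\subset\R^n$ be a possibly branched conformal minimal immersion, and let $g=g_\Phi$. The density of $g$ with respect to $g_0$ is smooth and vanishes only at the branch points. Let $N(\lambda)$ be the number of eigenvalues of $g$ smaller than $\lambda$, with $\lambda_0$ included. For $\phi:\Sp\to\R$ and $V:\Sp\to\R^n$, set
$$q_\lambda(\phi)=\int_{\Sp}\left(|\nabla\phi|_g^2-\lambda\phi^2\right)dA_g,\qquad Q(V)=\sum_iq_{p_i}(V_i).$$
The kernel of $Q$ is $K=\{V;\Delta_gV=\Lambda V\}$. If each $V_i$ is orthogonal to the eigenfunctions of eigenvalue less than $p_i$, then $Q(V)\geq0$, with equality only if $V\in K$. Therefore, for any linear space $\mathcal Z$ of maps $\Sp\to\R^n$,
\begin{equation}\label{eqcount}
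Q\leq0\text{ on }\mathcal Z\quad\Longrightarrow\quad\dim\mathcal Z\leq\sum_iN(p_i)+\dim(\mathcal Z\cap K).
\end{equation}

We say that $V$ is \textit{tangent} if $\langle V,\Lambda\Phi\rangle=0$. Such a field is the velocity of a variation $\Phi_\eps:\Sp\to\E$, and $\langle\Lambda\Phi,\partial_\eps^2\Phi_\eps\rangle=-\langle\Lambda V,V\rangle$ at $\eps=0$. By \eqref{defg}, $Q(V)$ is then the second derivative of the energy $\frac12\int|\nabla\Phi_\eps|^2$.

Let $X$ be a conformal vector field on an open set without branch points, so that $\mathcal L_Xg=(\dv_gX)g$. Differentiating $\Delta_g\Phi=\Lambda\Phi$ along $X$ gives
\begin{equation}\label{eqconf}
(\Delta_g-\Lambda)\,d\Phi(X)=(\dv_gX)\,\Lambda\Phi .
\end{equation}
In particular, if $\Phi$ is unbranched and $X$ is global, then $d\Phi(X)$ is $Q$-orthogonal to all tangent fields, itself included. It belongs to $K$ if and only if $X$ is a Killing field of $g$.

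\subsection{The area}
From now on we write $p=a^{-2}$, and $\Lambda=\mathrm{diag}(p,1,1,1)$ for $\E_a$. Let $n$ be a unit vector tangent to $\E_a$ at $x$, let $\Pi=n^\perp\subset T_x\E_a$, and set $\rho(n)=|\Lambda x|^{-2}\tr_\Pi\Lambda$. The second fundamental form of $\E_a$ is $\langle\Lambda\cdot,\cdot\rangle/|\Lambda x|$. Hence
\begin{equation}\label{eqhess}
\tr_\Pi\nabla^2x_0=-p\,\rho(n)\,x_0,
\end{equation}
and the Gauss equation gives $|\Lambda x|^2\Ric(n,n)=\langle\Lambda n,n\rangle\tr_\Pi\Lambda-|(\Lambda n)^\Pi|^2$. Let $b=|e_0^\Pi|^2\leq1-n_0^2$. We have $\langle\Lambda n,n\rangle=1-(1-p)n_0^2$, $\tr_\Pi\Lambda=2-(1-p)b$ and $|(\Lambda n)^\Pi|^2=(1-p)^2n_0^2b$. Thus
\begin{equation}\label{eqric}
|\Lambda x|^2\big(\Ric(n,n)-p\rho(n)\big)=(1-p)\big(2(1-n_0^2)-(1-p)b\big)\geq(1-p^2)(1-n_0^2).
\end{equation}
If $a>1$ and $x_0\neq0$, this is positive, because $e_0$ is not tangent to $\E_a$ at $x$.

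Let $\Phi:\Sp\to\E_a$ be an unbranched conformal minimal immersion, with induced metric $h$, unit normal $n$ and second fundamental form $A$. Then $g_\Phi=\rho(n)h$. The Jacobi operator and the second variation of area are
$$J=\Delta_h-|A|^2-\Ric(n,n),\qquad\A(\phi)=\int_{\Sp}\phi\,J\phi\,dA_h .$$
The next statement is the genus zero case of the comparison in \cite{em}.

\begin{prop}\label{proplift}
There is a linear map $\phi\mapsto X_\phi$, from smooth functions to vector fields on $\Sp$, such that $V_\phi=\phi\,n+d\Phi(X_\phi)$ satisfies
$$Q\big(V_\phi+d\Phi(X)\big)=\A(\phi)$$
for every conformal vector field $X$ of $\Sp$. Every isometry of $h$ which preserves $\phi A$ preserves $X_\phi$.
\end{prop}

\begin{proof}
The operator which maps $X$ to the trace-free part of $\mathcal L_Xh$ is elliptic. Its cokernel is the space of holomorphic quadratic differentials, which is zero on $\Sp$. So there is a unique field $X_\phi$, orthogonal in $L^2(h)$ to the conformal fields, such that $\mathcal L_{X_\phi}h-2\phi A$ is pure trace. Uniqueness gives the last assertion.

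This tensor is the first variation of the induced metric in the direction $V_\phi$. For a variation $\Phi_\eps$ with this velocity, the singular values $\ell_1,\ell_2$ of $d\Phi_\eps$ thus satisfy $\ell_1-\ell_2=O(\eps^2)$. Energy minus area equals $\frac12\int(\ell_1-\ell_2)^2dA_h=O(\eps^4)$, so $Q(V_\phi)=\A(\phi)$. By \eqref{eqconf}, adding $d\Phi(X)$ does not change $Q$.
\end{proof}

\subsection{Spheres of revolution}\label{secode}
We use conformal coordinates $(s,\theta)\in\R\times\mathbb S^1$ on $\Sp$ minus two poles. Suppose that the immersion $\Phi$ intertwines the rotations in $\theta$ with a group of rotations of the $(x_1,x_2)$-plane. Up to changing $\theta$ into $-\theta$, we have $\Phi_1+i\Phi_2=\omega(s)e^{ik\theta}$ with $k\geq1$, and $k=1$ because $d\Phi$ is injective at the poles. Moreover $|\omega|=|\Phi_\theta|>0$, and $\langle\Phi_s,\Phi_\theta\rangle=0$ means that $\omega$ has constant argument. After a rotation,
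\begin{equation}\label{eqrev}
\Phi(s,\theta)=\big(x(s),\,r(s)\cos\theta,\,r(s)\sin\theta,\,z(s)\big),\qquad r>0 .
\end{equation}
By uniformization, this applies to every embedded minimal sphere of revolution. We have $h=r^2(ds^2+d\theta^2)$ and $g_\Phi=\mu\,(ds^2+d\theta^2)$, where
\begin{equation}\label{eqode}
x''=-p\mu x,\quad z''=-\mu z,\quad r''=(1-\mu)r,\qquad\mu=\frac{px'^2+z'^2+r'^2+r^2}{p^2x^2+z^2+r^2},
\end{equation}
\begin{equation}\label{eqconstraints}
px^2+z^2+r^2=1,\qquad x'^2+z'^2+r'^2=r^2 .
\end{equation}

Functions of $s$ are called \textit{radial}. We use the following facts from Sturm--Liouville theory, for $\Delta_{g_\Phi}$ and for $J$. The radial eigenvalues are simple. If they are numbered from $0$, the $k$-th eigenfunction has exactly $k$ zeros, all simple, and does not vanish at the poles. If $\psi(s)\cos\theta$ is an eigenfunction with $\psi>0$, its eigenvalue is the lowest one among the non-radial Fourier modes, where it is attained only on the span of $\psi\cos\theta$ and $\psi\sin\theta$. Since $r>0$, we obtain:
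\begin{equation}\label{eqnonradial}
\text{the lowest non-radial eigenvalue of $g_\Phi$ is $1$, and it has multiplicity $2$.}
\end{equation}

For $\lambda>0$, let $Z$ be the solution of $Z''=-\lambda\mu Z$ which tends to $1$ at $-\infty$. Its \textit{Pr\"ufer angle} $\vartheta$ is the continuous argument of $Z-iZ'$ with $\vartheta(-\infty)=0$. It satisfies $\vartheta'=\sin^2\vartheta+\lambda\mu\cos^2\vartheta$, so it is strictly increasing in $s$ and in $\lambda$. If $Z$ is the $k$-th radial eigenfunction, then $\vartheta(+\infty)=k\pi$.

\subsection{The planar spheres and proof of Proposition \ref{propam}}\label{secplanar}
On $P(a)$, write $x=ac$ and $r=\sqrt{1-c^2}$. Then
$$h=\frac{w^2}{1-c^2}dc^2+(1-c^2)d\theta^2,\qquad\rho=\frac{a^2(1+w^2)}{w^4},$$
so \eqref{eqSL} is the radial eigenvalue problem of the critical metric. As $x$ has one zero, $\sigma_1(a)=p$. By \eqref{eqnonradial}, the critical metric of $P(a)$ satisfies
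\begin{equation}\label{eqspecP}
\lambda_1=p,\qquad\lambda_2=\min(1,\sigma_2(a)).
\end{equation}

\step{1}{Existence of $a_m$.}
We have $\frac{d}{dc}(c/w)=a^2/w^3$. After an integration by parts, this gives
$$\frac{q_1(Y)}{2\pi}=\int_{-1}^1\left(\frac{\big((1-c^2)Y_c+cY\big)^2}{w}-wY^2\right)\frac{dc}{1-c^2}-Y(1)^2-Y(-1)^2$$
for smooth $Y$. If $Y\neq0$, the right-hand side is strictly decreasing in $a$. By the min-max principle, $\sigma_m(a)\leq1$ implies $\sigma_m(a')<1$ for all $a'>a$. For large $a$, $q_1$ is negative definite on any given finite-dimensional space of functions supported in $[-\frac12,\frac12]$, so $\sigma_m(a)<1$. Since $\sigma_m$ is continuous and $\sigma_m(1)=m(m+1)/2>1$, the number $a_m$ exists.

Let $T$ be the zero of $x$, and let $\Theta_0(a)$ be the Pr\"ufer angle at $s=T$ for $\lambda=1$. The function $\mu$ is even about $T$, so for $\lambda=\sigma_m(a)$ the angle at $T$ is $m\pi/2$. Therefore
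\begin{equation}\label{eqTheta0}
\Theta_0(a)-\tfrac{m\pi}2\ \text{ has the sign of }\ a-a_m .
\end{equation}

\step{2}{We have $|a_m-m|<\frac12$.}
Write $c=\cos\varphi$ with $0<\varphi\leq\frac\pi2$, so that $ds=w\,d\varphi/\sin\varphi$. The function $\nu=r'/r=c/w$ satisfies $\nu'=1-\mu-\nu^2$. With $Z$ as above for $\lambda=1$, set
$$\xi_1=(1+\nu)Z-Z',\qquad\xi_2=-(1-\nu)Z-Z' .$$
Then $\xi_1'=-(1+\nu)\xi_2$ and $\xi_2'=(1-\nu)\xi_1$. As $\varphi\to0$, we have $\xi_1\to2$ and $\xi_2\sim1-\nu\sim a^2\varphi^2/2$. Let $\alpha$ be the continuous argument of $\sqrt{1-\nu}\,\xi_1+i\sqrt{1+\nu}\,\xi_2$ such that $\alpha\sim a\varphi/2$ at $0$. It satisfies $\alpha'=\sqrt{1-\nu^2}+\frac{\nu'}{2(1-\nu^2)}\sin2\alpha$, that is,
$$\frac{d\alpha}{d\varphi}=a-k\sin2\alpha,\qquad k=\frac1{2w\sin\varphi}.$$
The linear map $(Z,-Z')\mapsto(\sqrt{1-\nu}\,\xi_1,\sqrt{1+\nu}\,\xi_2)$ has positive trace and determinant. So it has no negative eigenvalue, and $|\alpha-\vartheta|<\pi$ throughout. At $\varphi=\frac\pi2$ it is a similarity of angle $-\frac\pi4$. With $I(\varphi)=\int_0^\varphi k\sin2\alpha$, we get
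$$\Theta_0(a)=\tfrac\pi4+\tfrac{a\pi}2-I(\tfrac\pi2).$$
By \eqref{eqTheta0}, it suffices to prove that $0<I(\frac\pi2)<\frac\pi2$. Since $k$ is decreasing,
$$aI(\varphi)=\int_0^\varphi k\sin2\alpha\left(\frac{d\alpha}{d\varphi}+k\sin2\alpha\right)\geq k\sin^2\alpha-\int_0^\varphi\frac{dk}{d\varphi}\sin^2\alpha>0 .$$
Also $\alpha>0$, because its derivative would be $a$ at a first zero. So $0<\alpha<a\varphi\leq v$, where $v=a\tan\varphi$. In the variable $v$,
$$2I(\tfrac\pi2)\leq\int_0^{+\infty}\frac{\min(1,2v)}{v\sqrt{1+v^2}}\,dv<\int_0^12\,dv+\int_1^{+\infty}\frac{dv}{v^2}=3<\pi .$$

\step{3}{We have $\sqrt3<a_2<2$.}
We write $q_1(Y)=-2\pi\int_{-1}^1w^{-3}\,Y\,\mathcal DY\,dc$, where
$$\mathcal DY=w^2(1-c^2)Y_{cc}+(1+w^2)(a^2Y-cY_c).$$
For $Y=c^2-\gamma$, a direct computation gives
\begin{align*}
\mathcal DY&=(8-4\sqrt3)\,Y&&\text{if }a^2=4\text{ and }\gamma=1-1/\sqrt3,\\
\mathcal DY&=-(\sqrt{33}-3-2c^2)\,Y&&\text{if }a^2=3\text{ and }\gamma=(9-\sqrt{33})/8 .
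\end{align*}
In both cases $Y$ has two zeros. In the first case, $q_1$ is negative on the restrictions of $Y$ to its three nodal intervals, so $\sigma_2(2)<1$. In the second case, $Y$ is the eigenfunction number $2$, with eigenvalue zero, of a Sturm--Liouville form which is strictly smaller than $q_1$. So $q_1$ is positive on a space of radial functions of codimension $2$, and $\sigma_2(\sqrt3)>1$. \qed

\section{Rotational symmetry and proof of Theorem \ref{theomain}}\label{secsym}

Let $\Phi$ be a possibly branched minimal immersion of $\Sp$ by first and second eigenfunctions, and let $g=g_\Phi$. After a dilation, $\lambda_2(g)=1$ and $\lambda_1(g)=p=a^{-2}$. We make an orthogonal change of coordinates in each eigenspace of $\Lambda$ and delete the coordinates which vanish identically. The remaining $d$ coordinates are then linearly independent. We have $d\geq3$, since $\Phi$ is conformal and nonconstant.

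\subsection{Singular zeros of second eigenfunctions}
Let $E$ be the eigenspace of $\lambda_2(g)$. For $\zeta\in\Sp$, let $E_\zeta=\{\phi\in E;\ \phi(\zeta)=0,\ d\phi(\zeta)=0\}$. The following facts are essentially known \cite{hhn,pet2}. We prove them in the form that we need.

\begin{prop}\label{propnodal}
We have $\dim E_\zeta\leq1$ for every $\zeta$, and $E_\zeta=\{0\}$ on a nonempty open set. In particular $\dim E\leq3$.
\end{prop}

\begin{proof}
Let $\phi\in E_\zeta\setminus\{0\}$ vanish to order $k\geq2$ at $\zeta$. Its nodal set is a finite graph, and $2k$ sectors of alternating signs meet at $\zeta$ \cite{cheng}. By Euler's formula, $\phi$ has at least $k+1$ nodal domains. By Courant's theorem, it has at most three. So $k=2$, and the Hessian of $\phi$ at $\zeta$, being trace-free, has signature $(1,1)$.

Two opposite sectors must lie in the same nodal domain. By the Jordan curve theorem, this happens for exactly one of the two signs. This sign is locally constant on $E_\zeta\setminus\{0\}$, because a path which joins the two sectors in $\{\phi\neq0\}$ still does so after a small perturbation of $\phi$ in $E_\zeta$. It is reversed by $\phi\mapsto-\phi$. Hence $E_\zeta\setminus\{0\}$ is empty or disconnected, and $\dim E_\zeta\leq1$.

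Suppose that $\dim E_\zeta=1$ for all $\zeta$. These lines form a real line bundle over $\Sp$, which has a nowhere vanishing section $\phi_\zeta$. The positive eigendirection of the Hessian of $\phi_\zeta$ at $\zeta$ is a continuous line field on $\Sp$, which is impossible. So $E_\zeta=\{0\}$ for some $\zeta$, and this is an open condition.
\end{proof}

If three coordinates of $\Phi$ belong to $E$, they span it, and $\Phi$ \textit{has no branch point}. Indeed, at a branch point $\zeta$ the space $E_\zeta$ would have dimension at least $2$.

If $a=1$, it follows that $d=3$ and that $\Phi$ is an unbranched covering of the unit sphere. So $\Phi$ is a diffeomorphism onto $P(1)$. Assume now that $a>1$. Then $\lambda_1$ is simple, and
\begin{equation}\label{eqN}
N(p)=1,\qquad N(1)=2 .
\end{equation}
The coordinates do not all belong to $E$, since otherwise $g$ would be round by the argument just given. So exactly one of them, say $\Phi_0$, is a first eigenfunction, and $d\in\{3,4\}$.

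\subsection{Case of three coordinates}
Here $\Phi$ is a branched covering of $P(a)$. It is holomorphic for a suitable orientation, of degree $D\geq1$. Let $\mathcal Z$ be the space of holomorphic sections of $\Phi^*TP(a)$. This line bundle has degree $2D$, so $\mathcal Z$ has real dimension $4D+2$.

Away from the branch points, every $V\in\mathcal Z$ can be written $d\Phi(X)$ with $X$ conformal. By \eqref{eqconf}, $Q(V)=0$. If $V\in K$, then $X$ is a Killing field of $g$ on a small disk, and $V$ is determined by its restriction to this disk. So $\dim(\mathcal Z\cap K)\leq3$. Now \eqref{eqcount} and \eqref{eqN} give $4D+2\leq5+3$. Hence $D=1$, and $\Phi$ is a diffeomorphism onto $P(a)$. By \eqref{eqspecP}, the condition $\lambda_2=1$ means that $a\leq a_2$.

\subsection{Case of four coordinates}
Here $\Phi=(\Phi_0,\eta)$ is an unbranched immersion into $\E_a$, and the coordinates of $\eta:\Sp\to\R^3$ form a basis of $E$.

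\step{1}{The metric $g$ has a nonzero Killing field.}
Let $\phi$ be a nonzero element of $\mathrm{Span}(1,\Phi_0)$. The product $\phi\Phi_0$ is not identically zero, so \eqref{eqric} gives
$$\A(\phi)<\int_{\Sp}\left(|\nabla\phi|_h^2-p\rho(n)\phi^2\right)dA_h=q_p(\phi)\leq0 .$$
Consider the space
$$\mathcal Z=\{V_\phi+d\Phi(X);\ \phi\in\mathrm{Span}(1,\Phi_0),\ X\text{ a conformal field of }\Sp\}.$$
It has dimension $2+6=8$. By Proposition \ref{proplift}, $Q\leq0$ on $\mathcal Z$, with equality only if $\phi=0$. By \eqref{eqN}, $N(p)+3N(1)=7$. So \eqref{eqcount} provides a nonzero element of $\mathcal Z\cap K$. It has $Q=0$, hence it is of the form $d\Phi(X)$, and $X$ is a Killing field by \eqref{eqconf}.

\step{2}{After an orthogonal change of the coordinates of $\eta$, $\Phi$ has the form \eqref{eqrev}.}
The flow of $X$ is a relatively compact one-parameter group of M\"obius transformations. So, after rescaling $X$, we can choose conformal coordinates in which $X=\partial_\theta$. This field acts on each eigenspace of $g$, and it is skew-symmetric in $L^2(g)$. Therefore $\partial_\theta\Phi_0=0$ and $\partial_\theta\eta=M\eta$ for a constant matrix $M$. We have $M\neq0$ because $\Phi$ is an immersion.

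Let $S=M+M^t$. Since $|\eta|^2=1-p\Phi_0^2$ does not depend on $\theta$, we have $\langle S\eta,\eta\rangle=0$, and then $\langle S\eta,d\eta\rangle=0$. This says that the function $\langle S\eta(\zeta),\eta(\cdot)\rangle$ belongs to $E_\zeta$ for every $\zeta$. On the open set where $E_\zeta=\{0\}$, we get $S\eta=0$, hence $S\,d\eta=0$. On this set, $\eta$ and its first derivatives span $\R^3$. So $S=0$, and $M$ generates the rotations about an axis. Section \ref{secode} now applies.

\step{3}{The map $\Phi$ is an embedding.}
The functions $x$ and $z$ are the radial eigenfunctions number $1$ and $2$, so they have one and two zeros respectively. Say that $x(-\infty)>0$. We have $x'(\pm\infty)=0$, and $x''$ has the sign of $-x$. Hence $x'<0$ on $\R$, and $\Phi$ is injective. By Theorem \ref{theorev}, $a>a_2$ and the image of $\Phi$ is $S_2(a)$ up to isometry.

\subsection{End of the proof of Theorem \ref{theomain}}
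We have just proved (2). Assertion (1) follows from \eqref{eqspecP} and Proposition \ref{propam} if $a\leq a_2$, and from Theorem \ref{theorev}(3) if $a>a_2$.

By \eqref{defg}, the area of a critical metric is $\int\langle\Lambda\Phi,\Phi\rangle dA_g=\int|\nabla\Phi|_g^2dA_g$, which is twice the area of $h$. This is the first formula of \eqref{eqW}. Now let $S(a)\subset\E_a$ be any smooth family of closed minimal surfaces. By minimality, the area of $S(a')$ agrees to first order in $a'-a$ with the area of the image of $S(a)$ under $x_0\mapsto(a'/a)x_0$. Thus
\begin{equation}\label{eqarea}
0<a\,\frac{d}{da}\mathrm{Area}(S(a))=\int_{S(a)}|\nabla x_0|^2\leq\mathrm{Area}(S(a))
\end{equation}
as soon as $x_0$ is not constant on $S(a)$. Since $S_2(a)\to P(a_2)$ smoothly as $a\to a_2$, the function $W$ is $\mathcal C^1$ on $[1,+\infty)$ and satisfies \eqref{eqW}. Moreover $0<aW'\leq W$, so $W'>0$ and $(a^{-2}W)'<0$. Finally $W(1)=8\pi$, and $W\to16\pi$ at infinity by Theorem \ref{theorev}(4). This proves (3). \qed

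\section{Proof of Theorem \ref{theorev}}\label{secrev}

Let $a>1$ and let $\Phi$ be a minimal sphere of the form \eqref{eqrev}. If $x\equiv0$ or $z\equiv0$, its image is $\E_a\cap\{x_0=0\}$ or $P(a)$. Otherwise $1$ and the four coordinates are pairwise orthogonal in $L^2(g_\Phi)$, and $\Phi$ is non-planar. We say that $\Phi$ is \textit{of type $m$} if $x$ has exactly one zero and $z$ has exactly $m$ zeros. Since $p<1$, we then have $m\geq2$. Using reflections, we always assume that $x(-\infty)>0$ and $z(-\infty)>0$. As in Step 3 above, a sphere of type $m$ satisfies $x'<0$ and is embedded.

\subsection{A two-piece property}

\begin{prop}\label{proptwopiece}
An embedded non-planar minimal sphere of revolution in $\E_a$ is of type $m$ for some $m\geq2$.
\end{prop}

We use Frankel's argument in a conformal metric, as Naff and Zhu \cite{nz} do in space forms. Inequality \eqref{eqric} says that $\{x_0>0\}$ is sub-static with potential $x_0$; see \cite{cfmr} for the role of this conformal metric in that setting.

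\begin{proof}
Suppose that $x$ has at least two zeros. They are simple. So, up to a reflection, the part of the surface in $\{x_0>0\}$ has two components $\Sigma_1,\Sigma_2$ with disjoint closures. We minimize $L(\gamma)=\int|\dot\gamma|/x_0$ among curves of $\E_a\cap\{x_0>0\}$ which join $\Sigma_1$ to $\Sigma_2$. Since $|\nabla x_0|\leq1$, a curve of Euclidean length $\ell$ satisfies $L(\gamma)\geq\ln(1+\ell/\min_\gamma x_0)$. As $\ell$ is bounded below, minimizing sequences stay in a compact subset of $\{x_0>0\}$. So there is a minimizer $\gamma$, which we parametrize by Euclidean arc length.

The curve $\gamma$ meets $\Sigma_1$ and $\Sigma_2$ orthogonally, and $\nabla_{\dot\gamma}\dot\gamma$ is the normal part of $-\nabla\ln x_0$. Let $E_1,E_2$ be orthonormal normal fields along $\gamma$, parallel for the normal connection. Then $\nabla_{\dot\gamma}E_i=(E_i\ln x_0)\,\dot\gamma$. Take a variation with velocity $E_i$ and acceleration $B_i$, whose endpoints stay on $\Sigma_1$ and $\Sigma_2$. The second derivative of $L$ is
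$$\left[\frac{\langle B_i,\dot\gamma\rangle}{x_0}\right]-\int_\gamma\frac1{x_0}\left(\sec(E_i,\dot\gamma)+\frac{\nabla^2x_0(E_i,E_i)}{x_0}\right).$$
We sum over $i$. The boundary terms add up to multiples of the mean curvatures, which vanish. By \eqref{eqhess} and \eqref{eqric}, what remains is $-\int_\gamma x_0^{-1}\big(\Ric(\dot\gamma,\dot\gamma)-p\rho(\dot\gamma)\big)<0$. This contradicts the minimality of $\gamma$.
\end{proof}

\subsection{Spectrum, index and nullity}
Let $\Phi$ be of type $m$. Then $p$ and $1$ are the radial eigenvalues number $1$ and $m$ of $g_\Phi$. With \eqref{eqnonradial}, this gives assertion (3) of Theorem \ref{theorev}.

Away from its two tips, which $\Phi$ avoids, $\E_a$ is a warped product $d\tau^2+f(\tau)^2g_0$. Here $f=\sqrt{1-px_0^2}$, the coordinate $\tau$ increases with $x_0$, and $f_{\tau\tau}<0$ because the curvature is positive. Write $(r,z)=f\,(\cos\delta,\sin\delta)$ with $|\delta|<\frac\pi2$. We choose the unit normal $n=r^{-1}(f\delta'\,\partial_\tau-f^{-1}\tau'\,\partial_\delta)$ and set
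\begin{equation}\label{equpsi}
u=\langle f\partial_\tau,n\rangle=r\left(\frac zr\right)',\qquad\psi=\langle\partial_\delta,n\rangle=-\frac{f\tau'}{r}>0 .
\end{equation}
Since $r'/r\to\mp1$ as $s\to\pm\infty$, we have $u(\pm\infty)=\pm z(\pm\infty)$. Hence
\begin{equation}\label{eqpoles}
n(-\infty)=-\partial_\tau,\qquad n(+\infty)=(-1)^m\partial_\tau .
\end{equation}

\begin{prop}\label{propindex}
On a sphere of type $m$, the operator $J$ has exactly $m$ negative radial eigenvalues and no radial kernel. The Morse index is $m$ and the nullity is $2$.
\end{prop}

\begin{proof}
We bound the radial index from both sides, and then treat the other modes.

\step{1}{There are at least $m$ negative radial eigenvalues.}
The field $Y=f\partial_\tau$ satisfies $\nabla Y=f_\tau\,\mathrm{Id}$. So $\nabla u=-A(Y^\top)$ and $\nabla Y^\top=f_\tau\,\mathrm{Id}+uA$. By the Codazzi equation and minimality, $\Delta_hu=|A|^2u-\Ric(n,Y^\top)$. Therefore
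$$Ju=-\Ric(n,Y)=\frac{2f_{\tau\tau}}{f}\,u .$$
The function $u$ is not identically zero, so its zeros are isolated. By \eqref{equpsi} and Rolle's theorem, there are at least $m-1$ of them. The restrictions of $u$ to its nodal intervals are pairwise $\A$-orthogonal, and $\A$ is negative on each of them because $f_{\tau\tau}<0$.

\step{2}{There are at most $m$ nonpositive radial eigenvalues.}
Let $\mathcal R$ be the span of the corresponding eigenfunctions, and let
$$\mathcal Z=\{V_\phi+c\,d\Phi(\partial_s);\ \phi\in\mathcal R,\ c\in\R\}.$$
The field $\partial_s$ is conformal on $\Sp$, so $Q\leq0$ on $\mathcal Z$ by Proposition \ref{proplift}. By the same proposition, $X_\phi$ is invariant under the rotations and under $\theta\mapsto-\theta$. So every $V\in\mathcal Z$ has the form $(v_0,\,v_1\cos\theta,\,v_1\sin\theta,\,v_3)$ with $v_0,v_1,v_3$ radial.

Suppose that $\dim\mathcal R\geq m+1$, so that $\dim\mathcal Z\geq m+2$. Then there is $V\in\mathcal Z\setminus\{0\}$ such that, in $L^2(g_\Phi)$, $v_0$ is orthogonal to the constants and $v_3$ is orthogonal to the $m$ radial eigenfunctions of eigenvalue less than $1$. With \eqref{eqnonradial}, we see that each of the four terms of $Q(V)$ is nonnegative. Hence they all vanish, and $(v_0,v_1,v_3)=(c_0x,c_1r,c_3z)$ for constants which are not all zero. Since $V$ is tangent,
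$$c_0\,px^2+c_1r^2+c_3z^2=0 .$$
In particular $(c_0,c_3)\neq(0,0)$. At a pole, $r=0$ and $xz\neq0$, so $c_0c_3<0$. As $m\geq2$, there is a zero of $z$ at which $x\neq0$, so $c_0c_1<0$. Thus $c_1c_3>0$, and the identity fails at the zero of $x$. This is a contradiction.

\step{3}{The non-radial modes.}
The normal component of the Killing field $x_1\partial_3-x_3\partial_1$ is the Jacobi field $\psi\cos\theta$. Since $\psi>0$, the non-radial modes contribute $0$ to the index and $2$ to the nullity.
\end{proof}

\subsection{The shooting curve}
For $\beta\in\R$, there is a unique solution of \eqref{eqode} such that
\begin{equation}\label{eqinit}
x=a\cos\beta+O(e^{2s}),\qquad z=\sin\beta+O(e^{2s}),\qquad r=e^s+O(e^{3s})
\end{equation}
in $\mathcal C^1$ as $s\to-\infty$. Indeed, this problem is equivalent to
\begin{gather*}
x(s)=a\cos\beta-p\int_{-\infty}^s(s-s')\,\mu x\,ds',\qquad z(s)=\sin\beta-\int_{-\infty}^s(s-s')\,\mu z\,ds',\\
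r(s)=e^s-\int_{-\infty}^s\sinh(s-s')\,\mu r\,ds' .
\end{gather*}
We work on $(-\infty,s_0]$, in a large ball for the weighted $\mathcal C^1$ norm of the remainders in \eqref{eqinit}. There $\mu=2e^{2s}/(p\cos^2\beta+\sin^2\beta)+O(e^{4s})$, and the right-hand sides are Lipschitz with constant $O(e^{2s_0})$. For $s_0$ negative enough we get a unique fixed point, which is analytic in $(a,\beta)$.

By \eqref{eqode}, $(px^2+z^2+r^2)''=0$, which gives the first identity of \eqref{eqconstraints}. Then $(x'^2+z'^2+r'^2-r^2)'=0$, which gives the second one. So the solution exists on $\R$, and $r>0$ because $|r'|\leq|r|$. We obtain a conformal minimal immersion $\Phi^\beta$ of the cylinder. By \eqref{eqinit} it extends to a $\mathcal C^1$ immersion at the pole $s=-\infty$, where it is smooth by elliptic regularity. Conversely, up to a translation in $s$, every sphere of type $m$ equals $\Phi^\beta$ for a unique $\beta\in(0,\frac\pi2)$.

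Let $\beta\in[0,\frac\pi2]$. Let $U$ and $Z$ be the solutions of $U''=-p\mu U$ and $Z''=-\mu Z$ which tend to $1$ at $-\infty$, so that $x=a\cos\beta\,U$ and $z=\sin\beta\,Z$. As long as $U$ is positive, it is decreasing and strictly concave. So it has a first zero $T$, which is simple. With $\vartheta$ the Pr\"ufer angle of $Z$, we set
$$\Theta=\vartheta(T),\qquad R=1-x'(T)^2,\qquad\Gamma(\beta)=(\Theta,R).$$
These quantities are analytic in $(a,\beta)$. By \eqref{eqconstraints}, we have
\begin{equation}\label{eqR}
R=z^2+\frac{z'^2}{1-z^2}\qquad\text{at }s=T .
\end{equation}
Thus $R=0$ for $\beta=0$, $R=1$ for $\beta=\frac\pi2$, and $0<R<1$ in between.

The right-hand side of \eqref{eqR} has positive derivative along the rays of the $(z,z')$-plane, in the region $|z|<1$. So every $(\Theta,R)\in\R\times(0,1)$ determines a pair $(z,z')$ which satisfies \eqref{eqR} and $\arg(z-iz')=\Theta$. It then determines full Cauchy data for \eqref{eqode}, namely $x=0$, $x'=-\sqrt{1-R}$, $r=\sqrt{1-z^2}$ and $r'=-zz'/r$. Moreover, the map
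\begin{equation}\label{eqchart}
(\Theta,R)\in\R\times(0,1)\longmapsto\left(z,\frac{dz}{dx}\right)=\left(z,-\frac{z'}{\sqrt{1-R}}\right)
\end{equation}
is a local diffeomorphism, since for fixed $z$ the last component has negative derivative in $z'$. Its Jacobian therefore has a constant sign. The Cauchy data determine $\beta$. Hence $\Gamma$ is a \textit{simple} arc in the strip $\R\times[0,1]$, which joins the two boundary lines and meets them only at its ends.

For $\beta=0$, the surface is $P(a)$. For $\beta=\frac\pi2$, it is $\{0\}\times\Sp$, and $Z=-\tanh(s-\ln2)$ has a negative derivative. Therefore
\begin{equation}\label{eqends}
\Theta(a,0)=\Theta_0(a),\qquad\Theta(a,\tfrac\pi2)<\pi .
\end{equation}

\subsection{Uniqueness and existence}
Fix $m\geq2$, and let $\Gamma^*(\beta)=(m\pi-\Theta,R)$ be the mirror image of $\Gamma$. Let $\iota$ be the isometry $(x_0,x_3)\mapsto(-x_0,(-1)^mx_3)$.

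\step{1}{Spheres of type $m$ correspond to pairs $(\beta_1,\beta_2)\in(0,\frac\pi2)^2$ with $\Gamma(\beta_1)=\Gamma^*(\beta_2)$.}
The map $\iota\,\Phi^\beta(-s,\theta)$ also solves \eqref{eqode}. This operation changes $z-iz'$ into $(-1)^m$ times its conjugate. So the Cauchy data of this solution at $s=-T$ are those determined by $\Gamma^*(\beta)$.

If $\Gamma(\beta_1)=\Gamma^*(\beta_2)$, then $\Phi^{\beta_1}(s,\theta)$ and $\iota\,\Phi^{\beta_2}(-s,\theta)$ agree up to a translation in $s$. They define a minimal sphere on which $x$ has one zero. The argument of $z-iz'$ increases in total by $\Theta(\beta_1)+\Theta(\beta_2)=m\pi$, so $z$ has $m$ zeros. Conversely, if $\Phi^{\beta_1}$ is a sphere of type $m$, so is $\iota\,\Phi^{\beta_1}(-s,\theta)$. The latter is therefore a translate of some $\Phi^{\beta_2}$. The two values of $R$ agree, and the two values of $\Theta$ add up to $\vartheta(+\infty)=m\pi$.

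\step{2}{At all these pairs, $\det\big(\partial_\beta\Gamma(\beta_1),\partial_\beta\Gamma^*(\beta_2)\big)$ is nonzero and has the same sign.}
Consider the corresponding sphere. Let $\phi_1$ and $\phi_2$ be the normal components of its variations through the surfaces $\Phi^\beta$ and $\iota\,\Phi^\beta$, at $\beta_1$ and $\beta_2$ respectively. Both solve the radial Jacobi equation
$$\phi''+r^2\big(|A|^2+\Ric(n,n)\big)\phi=0$$
on $\R$, whose potential is $O(e^{-2|s|})$. As $\beta$ increases, the pole of $\Phi^\beta$ moves with nonzero speed in the direction $-\partial_\tau$, and that of $\iota\,\Phi^\beta$ in the direction $\partial_\tau$. By \eqref{eqpoles}, the limits $\phi_1(-\infty)$ and $(-1)^m\phi_2(+\infty)$ are finite and positive.

By Proposition \ref{propindex}, $\phi_1$ is unbounded, so $\phi_1'$ has a limit $\ell\neq0$ at $+\infty$. By Sturm's oscillation theorem, the number of zeros of $\phi_1$ is the number of negative radial eigenvalues of $J$, which is $m$. So $(-1)^m\ell>0$. The Wronskian is constant, and evaluating it at $+\infty$ gives
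\begin{equation}\label{eqwronskian}
\phi_1'\phi_2-\phi_1\phi_2'=\ell\,\phi_2(+\infty)>0 .
\end{equation}

Near $x=0$, write the surfaces of both families as graphs $z=z(x)$, and let $y_1(x)$ and $y_2(x)$ be the derivatives of these graphs with respect to $\beta$. At fixed $x$ the velocity is $r^{-1}y_i\,\partial_\delta$, so $\phi_i=r^{-1}\psi\,y_i$. Since $x'<0$, \eqref{eqwronskian} gives
$$y_1\frac{dy_2}{dx}-y_2\frac{dy_1}{dx}>0 .$$
At $x=0$, the vectors $(y_i,dy_i/dx)$ are the images of $\partial_\beta\Gamma(\beta_1)$ and $\partial_\beta\Gamma^*(\beta_2)$ under the differential of \eqref{eqchart}. This proves the claim.

\step{3}{There is at most one sphere of type $m$. Such a sphere exists if and only if $\Theta(a,\cdot)=m\pi/2$ has a root in $(0,\frac\pi2)$, and this root is simple.}
The simple analytic arc $\Gamma^*$ divides the open strip into two components. By Step 2, the parameters $\beta\in(0,\frac\pi2)$ at which $\Gamma$ meets $\Gamma^*$ form a closed discrete subset of this interval. At each of them $\Gamma$ passes from one component to the other, always in the same direction. This is impossible for two consecutive parameters. So there is at most one pair $(\beta_1,\beta_2)$.

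If $(\beta_1,\beta_2)$ is such a pair, so is $(\beta_2,\beta_1)$. Hence $\beta_1=\beta_2$, which means that $\Theta(\beta_1)=m\pi/2$ and that the sphere is invariant under $\iota$. The determinant of Step 2 is then $2\,\partial_\beta\Theta\,\partial_\beta R$, so $\partial_\beta\Theta\neq0$. Conversely, every root $\beta$ gives a pair $(\beta,\beta)$.

\step{4}{A sphere of type $m$ exists if and only if $a>a_m$.}
By \eqref{eqTheta0} and \eqref{eqends}, the function $\Theta(a,\cdot)-m\pi/2$ has the sign of $a-a_m$ at $0$ and is negative at $\frac\pi2$. If $a>a_m$, it has a root $\beta_m(a)$. If $a<a_m$, it is negative at both ends, so it cannot have exactly one root which is simple. By Step 3 it has none. If $a=a_m$, a root in $(0,\frac\pi2)$ would be simple and would persist for $a$ slightly less than $a_m$. So there is none.

\step{5}{Conclusion.}
For $a>a_m$, let $S_m(a)$ be the sphere of type $m$. With Proposition \ref{proptwopiece}, Steps 3 and 4 give the classification and assertion (1). Assertions (2) and (3) are already proved. In particular, different values of $m$ give non-congruent spheres.

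By the implicit function theorem, $\beta_m$ is analytic. As $a\to a_m$, every limit point $\beta$ of $\beta_m(a)$ satisfies $\Theta(a_m,\beta)=m\pi/2$, so $\beta=0$ by Step 4. Hence both halves of $S_m(a)$ converge to those of $P(a_m)$ in $\mathcal C^1$, and then smoothly by elliptic regularity. The area is increasing by \eqref{eqarea}.

Finally, we use \cite[Theorem B]{bp}. For large $a$, it gives a non-planar embedded minimal sphere of revolution in $\E_a$ which meets $\{x_3=0\}$ transversally along $m$ parallel circles. As $a\to+\infty$, this sphere converges to $\{0\}\times\Sp$ with multiplicity $m$, smoothly away from two points, and its area tends to $4\pi m$. By uniqueness, it is $S_m(a)$. This proves (4). \qed

\end{document}
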